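\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand\cC{{\mathcal C}}
\newcommand\cF{{\mathcal F}}
\newcommand\cM{{\mathcal M}}
\newcommand\cS{{\mathcal S}}
\newcommand\bE{{\mathbb E}}
\newcommand\bP{{\mathbb P}}
\DeclareMathOperator{\emb}{emb}
\numberwithin{equation}{section}

\title{Sharp supersaturation for tree posets and butterflies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How few copies of a poset can a family of $m$ subsets of $[n]$ contain? For chains, theorems of Kleitman and Samotij show that it is best to take the sets closest to the middle. We prove that for every tree poset, a union of a fixed number of middle levels contains asymptotically the fewest copies among all families of its size. Let $N=\binom{n}{\lfloor n/2\rfloor}$. For families that exceed $k$ middle levels by $xN$ sets, we give a lower bound with an explicit power of $x$, valid down to $x$ of order $1/n$. It is sharp up to a constant factor for all trees of height two and all graded trees of height $k+1$. Here the sets closest to the middle can be far from optimal. We also determine asymptotically the minimum number of butterflies, and of larger complete bipartite posets, whenever $xn\to\infty$. Between two and three middle levels, the minimum number of butterflies is $(1+o(1))x^2n^4N/64$.
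\end{abstract}

\section{Introduction}

Once a structure is too large to avoid a given substructure, one would like to know how many copies it is forced to contain. For cliques in graphs, this \textit{Erd\H os--Rademacher problem} was solved asymptotically at every edge density by Razborov \cite{Ra} (for triangles) and Reiher \cite{Re}. This paper is about the corresponding question in the Boolean lattice.

An \textit{embedding} of a poset $P$ into $\cF\subseteq 2^{[n]}$ is an injection $\varphi:P\to\cF$ such that $u<v$ implies $\varphi(u)\subset\varphi(v)$. It is \textit{induced} if the converse holds too. We write $\emb(P,\cF)$ and $\emb^*(P,\cF)$ for the numbers of embeddings and of induced embeddings, and
\[
\emb(P;n,m)=\min\{\emb(P,\cF):\cF\subseteq 2^{[n]},\ |\cF|=m\}.
\]
Let $\cM_k$ be a union of $k$ middle levels, $\Sigma(n,k)=|\cM_k|$ and $N=\binom{n}{\lfloor n/2\rfloor}$. Throughout the paper the poset and the integer $k\ge1$ are fixed, $n$ tends to infinity, and
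\[
\Sigma(n,k)<m\le\Sigma(n,k+1),\qquad m=\Sigma(n,k)+xN .
\]
Thus $0<x\le1$, and $x$ may depend on $n$.

Kleitman \cite{Kl} proved that the number of comparable pairs is minimized by a \textit{centered} family, one whose set sizes are as close to $n/2$ as possible. After the work of Das, Gan, and Sudakov \cite{DGS} and of Dove, Griggs, Kang, and Sereni \cite{DGKS}, Samotij \cite{Sa} proved the same for chains of every length.

Much less is known about other posets. Let $K_{t,s}$ be the poset with $t$ minimal elements, all of them below $s$ maximal elements. The poset $K_{2,2}$ is the \textit{butterfly}, and the largest butterfly-free families have size $\Sigma(n,2)$ \cite{DKS}. Patk\'os \cite{P} showed that the minimum number of butterflies in a family of size $\Sigma(n,2)+E$ is $(1+o(1))En^3/16$ if $\log E=o(n)$. He raised the problem for larger $E$, and also for \textit{tree posets}, those whose Hasse diagram is a tree, with an excess of up to a constant times $N$.

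Bukh \cite{B} proved that $(h-1+O(1/n))N$ sets force a given tree poset of height $h$. Boehnlein and Jiang \cite{BJ} obtained an asymptotic version for induced copies. Gerbner, Nagy, Patk\'os, and Vizer \cite{GNPV} proved supersaturation for several classes of trees, and the general case is the following.

\begin{theorem}[Jiang, Longbrake, Spiro, Yepremyan \cite{JLSY}]\label{thm:jlsy}
Let $T$ be a tree poset of height at most $k+1$ and let $\varepsilon>0$. There is a $\delta>0$ such that, for large $n$, every $\cF\subseteq2^{[n]}$ with $|\cF|\ge(k+\varepsilon)N$ satisfies $\emb^*(T,\cF)\ge\delta\emb^*(T,\cM_{k+1})$.
\end{theorem}

This gives the correct power of $n$. It leaves open whether the middle levels are optimal, how the count depends on the excess, and what happens when the excess is $o(N)$. We address these three questions.

Let $T$ be a tree poset with at least two elements and height at most $k+1$. A \textit{ranking} is a strictly increasing map $\rho:T\to[k+1]$. Its \textit{length} is the sum of $\rho(v)-\rho(u)$ over the edges $u<v$ of the Hasse diagram. Such an edge \textit{crosses the gap} $i$ if $\rho(u)\le i<\rho(v)$. Let $w=w_k(T)$ be the largest number of edges that cross one gap in a ranking of maximum length.

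We call $T$ \textit{graded} if all its maximal chains have the same size. The parameter $w$ is easy to read off in three cases.
\begin{itemize}
\item If $T$ is graded of height $k+1$, then $w$ is the largest number of edges between two consecutive ranks.
\item If $T$ has height two, then $w=|T|-1$.
\item If $T$ has a least element, then $w$ is the number of maximal elements.
\end{itemize}

\begin{theorem}\label{thm:main}
Let $T$ be a tree poset of height at most $k+1$ and let $x$ be bounded away from $0$. Then every $\cF\subseteq2^{[n]}$ of size $m$ satisfies
\[
\emb^*(T,\cF)\ge(1-o(1))\,x^{w}\emb(T,\cM_{k+1}).
\]
Consequently:

(a) $\emb(T;n,\Sigma(n,k+1))=(1+o(1))\emb(T,\cM_{k+1})$.

(b) If $T$ has a least element, then $\emb(T;n,m)=(1+o(1))x^w\emb(T,\cM_{k+1})$.
\end{theorem}

So at the sizes of unions of middle levels, Kleitman's theorem holds asymptotically for every tree poset. The next result extends the bound down to an excess of the order of the error term in Bukh's theorem. It also shows that $w$ is the true exponent for two large classes of trees.

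\begin{theorem}\label{thm:exponent}
Let $T$ be a tree poset of height at most $k+1$. There is a constant $K$ such that the following hold uniformly for $x\ge K/n$.

(a) $\emb(T;n,m)=\Omega\big(x^w\emb(T,\cM_{k+1})\big)$.

(b) If $T$ has height two, or is graded of height $k+1$, then
\[
\emb(T;n,m)=\Theta\big(x^w\emb(T,\cM_{k+1})\big),
\]
and this order is attained by a subfamily of $\cM_{k+1}$.
\end{theorem}

Patk\'os \cite{P} conjectured that if $T$ has height $h$ and the excess is at most a small constant times $N$, then some optimal family lies on $h$ consecutive levels. For graded trees and $x\ge K/n$, part (b) confirms this up to a constant factor.

Part (b) also shows that centered families are not optimal in general. Take $k=1$ and the zigzag $a_1<b_1>a_2<b_2$. The minimum is $\Theta(x^3n^3N)$. Now consider a centered family, say with its lower level full. By convexity it offers $\Omega((xn)^2N)$ choices for $(a_2,b_1,b_2)$, and then $\Omega(n)$ choices for $a_1$. This is too many by a factor of order at least $1/x$.

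For butterflies, on the other hand, centered families are asymptotically optimal.

\begin{theorem}\label{thm:butterfly}
Let $s\ge t\ge2$ and $k\ge2$, and suppose that $xn\to\infty$. With $D_p=(n/2)^p/p!$ we have
\[
\emb(K_{t,s};n,m)=(1+o(1))\,x^sN\sum_{p=1}^{k-1}D_p^{\,t}D_{k-p}^{\,s}.
\]
\end{theorem}

Each butterfly is the image of exactly four embeddings. Hence if $En/N\to\infty$ and $\Sigma(n,2)+E\le\Sigma(n,3)$, then the minimum number of butterflies in a family of size $\Sigma(n,2)+E$ is
\[
(1+o(1))\frac{E^2n^4}{64N}.
\]

Several ideas in the proofs come from earlier work. Counting along a random chain goes back to Lubell \cite{L}. Building trees from members that lie on common chains is the approach of \cite{B,BJ,JLSY}. Tree-indexed Markov chains and entropy are standard tools for homomorphism inequalities, see \cite{KR,Sz}. The construction for Theorem~\ref{thm:exponent} uses Talagrand's random up-set \cite{Ta}. Zhan, Lu, and Zhao \cite{ZLZ} gain sets by a related switch between two levels, in their work on fork-free families. The main new point is the comparison of a tree with a single chain in Lemma~\ref{lem:tree}, which produces the exponent $w$.

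Section 2 contains this inequality and its translation to the Boolean lattice. The three theorems are proved in Section 3. Section 4 describes what remains open.

\section{Counting trees by counting chains}

Let $S$ be a graded tree poset with ranks $1,\dots,r$, where $r\ge2$. Let $V_1,\dots,V_r$ be finite sets, not necessarily disjoint. For $i<r$ let $P_i$ be a non-negative $V_i\times V_{i+1}$ matrix whose row and column sums are at most $1$, with $P_i(a,a)=0$ whenever this entry is defined.

A \textit{map of $S$} is a function $\varphi$ that sends the elements of rank $j$ into $V_j$. Its \textit{weight} $W(\varphi)$ is the product of $P_i(\varphi(u),\varphi(v))$ over the edges $u<v$, where $i$ is the rank of $u$. A \textit{path} is a map of the $r$-element chain $C_r$.

\begin{lemma}\label{lem:tree}
Suppose that $S$ has at most $w$ edges between any two consecutive ranks, that $|V_j|\le V$ for all $j$, and that the paths have total weight at least $zV>0$.

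(a) The maps of $S$ have total weight at least $z^wV$.

(b) If every entry of every $P_i$ is at most $z/(24r|S|2^{|S|})$, then the injective maps of $S$ have total weight at least $2^{-w-|S|}z^wV$.
\end{lemma}

\begin{proof}
Let $\nu$ be any probability distribution on paths with $\nu\le W/(zV)$. Let $(X_1,\dots,X_r)$ have law $\nu$, and let $\nu_j$ and $\nu_{i,i+1}$ be the laws of $X_j$ and $(X_i,X_{i+1})$. Define a random map of $S$ by choosing the image of one element from its marginal, and then moving along the edges of the tree with the conditional distributions given by the $\nu_{i,i+1}$. Its law is
\begin{equation}\label{eq:mu}
\mu(\varphi)=\prod_{\text{edges }u<v}\nu_{i,i+1}(\varphi(u),\varphi(v))\Big/\prod_{v\in S}\nu_j(\varphi(v))^{\deg v-1},
\end{equation}
where the subscripts are the ranks of the elements concerned. We first show that
\begin{equation}\label{eq:entropy}
\bE_\mu\log(W/\mu)\ge\log(z^wV).
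\end{equation}
Put
\[
d_j=\bE\log\big(V\nu_j(X_j)\big),\qquad e_i=\bE\log\frac{V\nu_{i,i+1}(X_i,X_{i+1})}{P_i(X_i,X_{i+1})}.
\]
The relative entropy of a probability distribution with respect to a measure of total mass at most $1$ is non-negative. Apply this to the measure $1/V$ on $V_j$, to the rows of $P_i$, and to its columns. We obtain
\begin{equation}\label{eq:monotone}
d_j\ge0,\qquad e_i\ge d_i,\qquad e_i\ge d_{i+1}.
\end{equation}
Label each element of rank $j$ by $d_j$, and each edge between ranks $i$ and $i+1$ by $e_i$. Let $\Delta(S)$ be the sum of the edge labels, minus the sum over all $v$ of $\deg v-1$ times the label of $v$. By \eqref{eq:mu},
\[
\bE_\mu\log(W/\mu)=\log V-\Delta(S).
\]
Let $\tilde\nu$ be the law \eqref{eq:mu} for the chain $C_r$. It has the same marginals as $\nu$ on consecutive pairs, so
\[
\log V-\Delta(C_r)=\bE_\nu\log(W/\tilde\nu)\ge\bE_\nu\log(W/\nu)\ge\log(zV).
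\]
Thus $\Delta(C_r)\le\log(1/z)$, and \eqref{eq:entropy} will follow from
\begin{equation}\label{eq:compare}
\Delta(S)\le w\,\Delta(C_r).
\end{equation}

Fix $\theta\ge0$ and call an edge or an element \textit{heavy} if its label exceeds $\theta$. By \eqref{eq:monotone}, all edges at a heavy element are heavy. Partition the heavy edges into classes by merging, at each heavy element $v$, all the edges that contain $v$. Since there are no cycles, each such step reduces the number of classes by $\deg v-1$. So if $\kappa_S(\theta)$ is the final number of classes, then
\[
\Delta(S)=\int_0^\infty\kappa_S(\theta)\,d\theta .
\]
The classes of $C_r$ are intervals of gaps, and every class of $S$ lies over one such interval $I$. Moreover, it contains an edge over the lowest gap of $I$. Indeed, an edge over any other gap of $I$ has a heavy lower end. Since $S$ is graded, another edge goes down from this end, and it belongs to the same class. Hence at most $w$ classes lie over $I$, and $\kappa_S(\theta)\le w\kappa_{C_r}(\theta)$. Integrating gives \eqref{eq:compare}.

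To obtain (a), take $\nu$ proportional to $W$ and apply Jensen's inequality to \eqref{eq:entropy}.

For (b) we first discard some paths. The weight of an initial or final segment of a path is the product of its matrix entries, and a single point has weight $1$. Suppose that the remaining paths that extend a segment $\sigma$ have positive total weight less than $zW(\sigma)/(4r)$. Then we delete them, and we repeat this as long as possible. The initial segments of a given length have total weight at most $V$, and so do the final ones. Hence we delete weight at most $zV/2$. Let $\nu$ be proportional to $W$ on the remaining paths. Then \eqref{eq:entropy} holds with $z/2$ in place of $z$.

Consider an initial segment $\sigma$ ending in $a\in V_j$. The paths that continue it with $b$ have total weight at most $W(\sigma)P_j(a,b)$. So, given $\sigma$, the next point equals $b$ with probability at most
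\[
\varepsilon=\frac{1}{6|S|2^{|S|}}.
\]
The same is true for final segments. By averaging, all the transition probabilities used to define $\mu$ are at most $\varepsilon$. It follows that
\begin{equation}\label{eq:spread}
\mu\big(\varphi(u)=b\mid\varphi(v)=a\big)\le\varepsilon\qquad\text{for all }u\ne v.
\end{equation}

We now construct a distribution $\mu'\le2^{|S|}\mu$ on injective maps that has the same marginal as $\mu$ on every edge. Order $S$ so that every element but the first has exactly one earlier neighbor. We extend $\mu'$ one element at a time, losing a factor of at most $2$ in each step.

Let $u$ be the next element and $v$ its earlier neighbor, and condition on $\varphi(v)=a$. We have to couple the partial map $\psi$ constructed so far with the image $b$ of $u$, whose conditional law is prescribed. Call $(\psi,b)$ \textit{forbidden} if $b$ is in the image of $\psi$. For fixed $\psi$, the forbidden $b$ have probability at most $|S|\varepsilon\le1/6$. For fixed $b$, which is different from $a$, the forbidden $\psi$ have probability at most $|S|2^{|S|}\varepsilon=1/6$ by \eqref{eq:spread}.

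We need a coupling that avoids the forbidden pairs and is at most twice the product measure. By the max-flow min-cut theorem, it exists provided that
\[
(1-\alpha)+(1-\beta)+2\big(\alpha\beta-\tfrac16\min(\alpha,\beta)\big)\ge1
\]
for all $\alpha,\beta\in[0,1]$. This says that $(1-\alpha)(1-\beta)+\alpha\beta\ge\frac13\min(\alpha,\beta)$. The second term on the left suffices if $\max(\alpha,\beta)\ge1/3$, and the first term suffices otherwise. So $\mu'$ exists.

By \eqref{eq:mu}, the function $\log(W/\mu)$ is a sum of terms that each depend on a single edge. It therefore has the same mean under $\mu'$ as under $\mu$, and
\[
\bE_{\mu'}\log(W/\mu')\ge\log\big((z/2)^wV\big)-|S|\log2 .
\]
Jensen's inequality completes the proof.
\end{proof}

We turn to the Boolean lattice. Fewer than $N/n$ sets have size outside the interval $n/2\pm n^{2/3}$, and $\Sigma(n,k)=(k-O(1/n))N$. In all proofs of lower bounds we delete these sets. So we assume that the sizes of the members of $\cF$ lie in this interval and that
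\[
(k+x-O(1/n))N\le|\cF|\le(k+1)N.
\]

Take a uniformly random maximal chain of $2^{[n]}$. Independently of it and of each other, choose $I\le\lfloor n/2\rfloor\le J$ with
\[
\bP(I\le i)=\binom ni\Big/N\quad(i\le\lfloor n/2\rfloor),\qquad \bP(J\ge j)=\binom nj\Big/N\quad(j\ge\lfloor n/2\rfloor).
\]
Let $\cC$ consist of the sets of the chain whose size is in $[I,J]$. Every set belongs to $\cC$ with probability exactly $1/N$. Given that $A\in\cC$, the parts of $\cC$ above and below $A$ are independent. We call this the \textit{Markov property}.

Let $A\subsetneq B$ be members of $\cF$ and let $g=|B\setminus A|$, so that $g\le2n^{2/3}$. Put
\[
\lambda(A,B)=\bP(B\in\cC\mid A\in\cC)=\bP(A\in\cC\mid B\in\cC).
\]
Then $\lambda(A,B)\le\binom{n-|A|}{g}^{-1}\le(2+o(1))/n$. For fixed $R$, the quantity $R^g\binom{n-|A|}{g}^{-1}$ decreases with $g$ in our range. So for fixed $R$ and $p$ we have
\begin{equation}\label{eq:gap}
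R^g\lambda(A,B)=O(n^{-p})\qquad\text{whenever }g\ge p.
\end{equation}

Let $P(A,B)$ be the probability, given $A\in\cC$, that $B$ is the next member of $\cF$ above $A$ on $\cC$. This is also the probability, given $B\in\cC$, that $A$ is the next member below $B$. The matrix $P^2$ describes the second next member in the same way. Both matrices have row and column sums at most $1$, and both are bounded entrywise by $\lambda$.

A \textit{$j$-window} is a chain $A_1\subsetneq\dots\subsetneq A_j$ in $\cF$. Its weight is $\prod_i P(A_i,A_{i+1})$. By the Markov property, this is $N$ times the probability that these sets are consecutive members of $\cF\cap\cC$. Hence the total weight $Z_j$ of the $j$-windows satisfies
\begin{equation}\label{eq:windows}
Z_{k+1}\ge N\,\bE\big(|\cF\cap\cC|-k\big)\ge(x-O(1/n))N.
\end{equation}

Now let $T$ be a tree poset of height at most $r=k+1$, and let $L$ be the maximum length of a ranking. Let $\rho$ be a ranking of length $L$. It sends all minimal elements to $1$ and all maximal elements to $r$, as otherwise it could be made longer. Replace each edge $u<v$ by a chain of $\rho(v)-\rho(u)$ edges. The result is a graded tree poset $T_\rho$ of height $r$ with $L$ edges. It has at most $w$ edges between two consecutive ranks, and it contains $T$ as an induced subposet.

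\begin{lemma}\label{lem:transfer}
Consider maps of $T_\rho$ into $\cF$, where each $P_i$ is bounded entrywise by $P$ or by $P^2$.

(a) The maps that are not induced embeddings have total weight $o(N)$.

(b) The maps with a given restriction to $T$ have total weight $O(n^{-L})$. This improves to $O(n^{-L-1})$ if some $P_i$ vanishes on all pairs with $|B\setminus A|=1$.
\end{lemma}

\begin{proof}
(a) We may assume that each $P_i$ equals $P$ or $P^2$. Fix the image of one element. Generate the others by running, for each edge, a new random chain up or down from the end that is already placed. The process may fail, and it produces each map with probability equal to its weight.

For each edge, list the first $\lceil2n^{2/3}\rceil$ points of $[n]$ that the underlying maximal chain adds or removes. Call the first of them the \textit{marker} of the edge. With probability $1-O(n^{-1/3})$, no marker appears in the list of another edge. Suppose that this happens and that the process succeeds. If $u\not\le v$, then the route from $u$ to $v$ in the tree goes down along some edge. The marker of this edge lies in $\varphi(u)\setminus\varphi(v)$. So $\varphi$ is an induced embedding. Summing over the $O(N)$ possible first images proves (a).

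(b) For a map $\varphi$ of positive weight, let $G$ be the sum of $|\varphi(v)\setminus\varphi(u)|$ over the edges $u<v$ of $T_\rho$. This number depends only on the restriction to $T$, and the restriction has at most $r^G$ extensions of positive weight. Applying \eqref{eq:gap} to each of the $L$ edges gives $r^GW(\varphi)=O(n^{-L})$. Under the extra assumption we may take $p=2$ for at least one edge.
\end{proof}

\section{Proofs of the main results}

We keep the notation $r=k+1$ and $L$. For a ranking $\rho$, let $\rho!$ denote the product of $(\rho(v)-\rho(u))!$ over the edges $u<v$ of $T$. Every embedding of $T$ into $\cM_r$ defines a ranking. Choosing the sets one by one along the tree, we find that
\begin{equation}\label{eq:middle}
\emb(T,\cM_r)=(1+o(1))N(n/2)^L\sum_{\rho\text{ of length }L}\frac1{\rho!}.
\end{equation}
The shorter rankings contribute only $O(n^{L-1}N)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
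We may assume that $\emb^*(T,\cF)=O(n^LN)$. Call a window \textit{tight} if its sets have consecutive sizes.

\begin{claim}
We have $Z_{r+1}=o(N)$, and the $r$-windows that are not tight have total weight $o(N)$.
\end{claim}

\begin{proof}[Proof of Claim]
Suppose that one of the two weights is $\Omega(N)$ for infinitely many $n$. In the first case let $P_1=P^2$. In the second case, for a suitable $i$, let $P_i$ be the restriction of $P$ to the pairs with $|B\setminus A|\ge2$. Let all the other matrices be $P$. Then the paths have total weight $\Omega(N)$.

Take a ranking $\rho$ of length $L$. By Lemma~\ref{lem:tree}(a) with $V=rN$, the maps of $T_\rho$ have total weight $\Omega(N)$. Lemma~\ref{lem:transfer} now gives $\emb^*(T,\cF)=\Omega(n^{L+1}N)$, a contradiction.
\end{proof}

Fix a small $\varepsilon>0$. Let $\cS_j$ consist of those $A\in\cF$ for which, given $A\in\cC$, each of the following two events has probability at least $\varepsilon$:
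\begin{itemize}
\item at least $j-1$ members of $\cF\cap\cC$ lie below $A$;
\item at least $r-j$ members of $\cF\cap\cC$ lie above $A$.
\end{itemize}
The expected number of pairs $A\subsetneq A'$ that are consecutive in $\cS_j\cap\cC$ is at least $|\cS_j|/N-1$. Given such a pair, the Markov property shows that with probability at least $\varepsilon^2$, the set $A$ is the $j$th of $r+1$ consecutive members of $\cF\cap\cC$. Hence $\varepsilon^2(|\cS_j|-N)\le Z_{r+1}=o(N)$. So $|\cS_j|\le(1+\varepsilon)N$ for large $n$.

The $r$-windows whose $j$th set is not in $\cS_j$ have total weight at most $\varepsilon|\cF|\le\varepsilon rN$. By \eqref{eq:windows} and the claim, the tight windows in $\cS_1\times\dots\times\cS_r$ have total weight at least $(x-r^2\varepsilon-o(1))N$.

Apply Lemma~\ref{lem:tree}(a) with $V_j=\cS_j$ and $V=(1+\varepsilon)N$, restricting $P$ to pairs of consecutive sizes. Together with Lemma~\ref{lem:transfer}(a), it shows that for every $\rho$ of length $L$, the induced embeddings of $T_\rho$ have total weight at least $(x^w-O(\varepsilon))N$. Each of them has weight at most $((2+o(1))/n)^L$, and at most $\rho!$ of them have the same restriction to $T$. Different rankings give different restrictions, since $\rho$ can be read off from the set sizes. We sum over $\rho$, compare with \eqref{eq:middle}, and let $\varepsilon\to0$. This proves the inequality.

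Part (a) is the case $x=1-o(1)$. For (b), delete uniformly chosen sets from the top level of $\cM_r$ until $m$ sets remain. A proportion $x+O(1/n)$ of that level survives. An embedding whose ranking has length $L$ uses exactly $w$ sets of the top level. So the expected number of surviving embeddings is $(1+o(1))x^w\emb(T,\cM_r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exponent} part (a)]
Take $V_j=\cF$, $P_i=P$ and $V=rN$. If $K$ is large, then \eqref{eq:windows} allows us to take $z=x/(2r)$. All entries of $P$ are at most $3/n$, so for large $K$ the condition of Lemma~\ref{lem:tree}(b) holds for $S=T_\rho$. Hence the injective maps of $T_\rho$ have total weight $\Omega(x^wN)$. By Lemma~\ref{lem:transfer}(b), they restrict to $\Omega(x^wn^LN)$ different embeddings of $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exponent} part (b)]
We may assume that $x$ is smaller than a suitable constant, as otherwise any subfamily of $\cM_r$ of size $m$ will do.

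We select two levels of $\cM_r$, with set sizes $b<b'$. If $T$ has height two, these are the lowest and the highest level. If $T$ is graded of height $r$, they correspond to two consecutive ranks joined by $w$ edges. Call an edge \textit{marked} in a ranking if its ends go to these two levels. In both cases, a ranking of length $\ell$ with $f$ marked edges satisfies
\begin{equation}\label{eq:marked}
f\le w,\qquad \ell-f\le L-w .
\end{equation}

Let $d=\lceil K_1xn\rceil$, where $K_1$ is a large constant. We may assume that $d\le b/2$. Put
\[
\pi=\binom bd\Big/\binom nd,\qquad\pi'=\binom{b'}d\Big/\binom nd,\qquad R=\lceil1/\pi\rceil .
\]
Then $1\le R\pi\le2$, $\pi'\le2/3$ and $\pi'/\pi=1+\Theta(d/n)$. Choose $d$-subsets $Q_1,\dots,Q_R$ of $[n]$ independently and uniformly at random. Obtain $\cF$ from $\cM_r$ by deleting the $b$-sets that contain some $Q_i$ and the $b'$-sets that contain none.

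We first estimate $|\cF|$. Let $y$ and $y'$ be the surviving proportions of the two levels. In every pair $A\subset B$ with $|A|=b$ and $|B|=b'$, at least one set survives. So $\xi=y+y'-1$ is the proportion of pairs in which both survive. For such a pair some $Q_i$ lies in $B$ but not in $A$. Therefore we always have
\[
0\le\xi\le R(\pi'-\pi)=O(d/n).
\]
On the other hand,
\[
\bE\xi=(1-\pi)^R-(1-\pi')^R\ge R(\pi'-\pi)(1-\pi')^{R-1}=\Omega(d/n).
\]
The constants in these two estimates depend only on $k$. So if $K_1$ is large enough, then $\xi\ge2x$ with probability bounded away from $0$. In that event, for large $K$,
\[
|\cF|\ge\Sigma(n,r)-(1-\xi)N\ge\Sigma(n,k)+(2x-O(1/n))N\ge m .
\]

Next we count embeddings. Fix a ranking of length $\ell$ with $f$ marked edges. An embedding into $\cM_r$ with this ranking is determined by one of its sets and by a list of $\ell$ points, those added along the edges. The union $Y$ of its sets has size $b+O(1)$. If the embedding survives, then each marked edge adds a point that lies in some $Q_i\subseteq Y$.

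Choose one position in the list for each marked edge. This can be done in $O(1)$ ways. There are $O(n^{\ell-f+j}N)$ embeddings in which these $f$ positions hold exactly $j$ different points. For any fixed $U\subseteq Y$, the expected number of indices $i$ with $U\subseteq Q_i\subseteq Y$ is at most
\[
R\,\frac{\binom{|Y|}{d}}{\binom nd}\left(\frac d{|Y|}\right)^{|U|}=O\big((d/n)^{|U|}\big).
\]
Sum over the partitions of the $j$ points into groups covered by different $Q_i$, and use independence. This shows that all $j$ points are covered with probability $O((d/n)^j)$. By \eqref{eq:marked}, the expected number of surviving embeddings with our ranking is
\[
O\Big(\sum_{j\le f}n^{\ell-f}d^{\,j}N\Big)=O(n^{L-w}d^{\,w}N)=O(x^wn^LN).
\]
By Markov's inequality, some outcome has both $|\cF|\ge m$ and $\emb(T,\cF)=O(x^wn^LN)$. Any subfamily of size $m$ is as required.
\end{proof}

The poset $K_{t,s}$ is not a tree, but it becomes one if an element is inserted in the middle. Theorem~\ref{thm:butterfly} asks for the exact constant even when $x$ tends to $0$, so we count around this middle element directly.

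For $M\in\cF$, condition on $M\in\cC$ and define the following probabilities. Let $\alpha_p(M)$ be the probability that $\cF\cap\cC$ has a member at least $p$ levels below $M$. Let $a_p(M)$ be the probability that it has one exactly $p$ levels below $M$. Define $\beta_q(M)$ and $b_q(M)$ in the same way for the levels above $M$. We write $y_+=\max(y,0)$ and $\delta=3s/n$.

\begin{lemma}\label{lem:crude}
For fixed $p,q\ge1$ and $s\ge t$ we have
\[
\emb(K_{t,s},\cF)=\Omega\Big(n^{tp+sq}\sum_{M\in\cF}(\alpha_p(M)-\delta)_+^t\,(\beta_q(M)-\delta)_+^s\Big).
\]
\end{lemma}

\begin{proof}
Fix $M$. Give a set $A$ the conditional probability that it is the highest member of $\cF\cap\cC$ at least $p$ levels below $M$. These weights sum to $\alpha_p(M)$, and each is at most $\lambda(A,M)\le3/n$. Weight the sets above $M$ in the same way. The tuples $(A_1,\dots,A_t,B_1,\dots,B_s)$ of distinct sets then have total product weight at least $(\alpha_p(M)-\delta)_+^t(\beta_q(M)-\delta)_+^s$.

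Each such tuple is an embedding of $K_{t,s}$, and it arises from at most $2^{|B_1\setminus A_1|}$ sets $M$. By \eqref{eq:gap}, its weight summed over all these $M$ is $O(n^{-tp-sq})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:butterfly}]
For the upper bound, number the levels of $\cM_{k+1}$ by $0,\dots,k$. Delete uniformly chosen sets from level $k$ until $m$ sets remain. As $xn\to\infty$, a proportion $(1+o(1))x$ of that level survives.

In any embedding, the union $M$ of the $t$ lower sets is contained in all $s$ upper sets. Since $s,t\ge2$, it lies on a level $p$ with $1\le p\le k-1$. Put $q=k-p$. Given $M$, there are at most $(1+o(1))D_p^t$ choices for the lower sets. The expected number of choices for the upper sets is at most
\[
\big((1+o(1))xD_q+O(n^{q-1})\big)^s=(1+o(1))(xD_q)^s .
\]
Summing over $M$ gives the upper bound.

For the lower bound let $L=t+s(k-1)$, the largest value of $tp+sq$ with $p,q\ge1$ and $p+q=k$. We may assume that
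\begin{equation}\label{eq:few}
\emb(K_{t,s},\cF)=O(x^sn^LN).
\end{equation}

\medskip
\textsc{Step I.} \textit{The tight $(k+1)$-windows have total weight at least $(1-o(1))xN$.}

Group the windows by their second set. Those that are not tight have total weight at most
\[
\sum_{M\in\cF}\alpha_2(M)\beta_{k-1}(M)+\sum_{M\in\cF}\alpha_1(M)\beta_k(M).
\]
Suppose that one of these sums is $\Omega(xN)$ for infinitely many $n$. For $\alpha,\beta\in[0,1]$ we have $(\alpha-\delta)_+^t(\beta-\delta)_+^s\ge(\alpha\beta-2\delta)_+^s$. As $\delta=o(x)$ and $|\cF|=O(N)$, convexity shows that the corresponding sum in Lemma~\ref{lem:crude} is $\Omega(x^sN)$. Both $2t+s(k-1)$ and $t+sk$ exceed $L$, so this contradicts \eqref{eq:few}. Now apply \eqref{eq:windows}.

\medskip
Fix $p,q\ge1$ with $p+q=k$ and $tp+sq=L$, and fix a small $\varepsilon>0$. Write $z(M)=a_p(M)b_q(M)$ and $\cS=\{M\in\cF:z(M)\ge\varepsilon x\}$. Grouping the tight windows by their $(p+1)$st set gives $\sum_{M\in\cF}z(M)\ge(1-o(1))xN$. Therefore
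\begin{equation}\label{eq:mass}
\sum_{M\in\cS}z(M)\ge(1-O(\varepsilon))xN.
\end{equation}

\medskip
\textsc{Step II.} \textit{For large $n$ we have $|\cS|\le(1+\varepsilon)N$.}

Let $\gamma(M)$ be the probability, given $M\in\cC$, that $\cC$ contains a member of $\cS$ above $M$. Then $\sum_{M\in\cS}\gamma(M)\ge|\cS|-N$. So if the statement fails, at least $\varepsilon N/2$ sets $M\in\cS$ have $\gamma(M)\ge\varepsilon/(2k+2)$. For each of them $\alpha_p(M)\ge\varepsilon x$, and the Markov property gives $\beta_{q+1}(M)\ge\gamma(M)\varepsilon x$. Lemma~\ref{lem:crude} then yields $\Omega(x^{t+s}n^{L+s}N)$ embeddings. This contradicts \eqref{eq:few}, because $x^tn^s\to\infty$.

\medskip
\textsc{Step III.} \textit{The count.}

Let $M\in\cS$. At least $(1-o(1))a_p(M)D_p$ members of $\cF$ are obtained from $M$ by removing $p$ points. At least $(1-o(1))b_q(M)D_q$ members are obtained by adding $q$ points. A given $p$-set meets only $O(n^{p-1})$ other $p$-sets, and $a_p(M),b_q(M)\ge\varepsilon x$ with $xn\to\infty$. So we can choose $t$ lower and $s$ upper sets whose differences from $M$ are pairwise disjoint in at least
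\[
(1-o(1))\,a_p(M)^tb_q(M)^sD_p^tD_q^s\ge(1-o(1))\,z(M)^sD_p^tD_q^s
\]
ways. By H\"older's inequality, \eqref{eq:mass} and Step II,
\[
\sum_{M\in\cS}z(M)^s\ge|\cS|^{1-s}\Big(\sum_{M\in\cS}z(M)\Big)^s\ge(1-O(\varepsilon))x^sN .
\]
In each embedding counted here, $M$ is the union of the lower sets. So the embedding determines both $M$ and $p$. We sum over the pairs $(p,q)$ with $tp+sq=L$ and let $\varepsilon\to0$. The remaining terms in the statement are of smaller order, so the proof is complete.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:butterfly} does not cover $x=O(1/n)$. When $k=2$ and $x$ has order $1/n$, the best centered family depends on how evenly a sparse family in one level can cover the level below it. This includes the open problem on constant weight codes mentioned in \cite{P}.

Families that are not centered also compete in that range. Let $n=2j$ and take all sets $F$ with $|F\setminus\{1\}|\in\{j-1,j\}$. This family has $\Sigma(n,2)+E$ members, where $E=N/(j+1)$. In each of its butterflies, either the two upper sets or the two lower sets differ only in the point $1$. So it contains exactly $E(j+1)\binom j2$ butterflies. This is the value given by the construction in \cite{P}, at about twice the excess for which that construction is shown there to exist.

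Let $T$ be graded of height $k+1$. If some rank has exactly $w$ elements, then random deletion from the corresponding level shows that Theorem~\ref{thm:main} is asymptotically exact for every fixed $x$. For the other graded trees, beginning with the four-element zigzag, we do not know the leading constant when $x<1$. For trees not covered by Theorem~\ref{thm:main}(b) or Theorem~\ref{thm:exponent}(b), we do not claim that $w$ is the best exponent.

Finally, no bound of this form holds for all posets. Ellis, Ivan, and Leader \cite{EIL} showed that a poset contained in $\cM_{k+1}$ can be avoided by a family with $x$ bounded away from $0$. Tompkins \cite{To} showed that this already happens for the diamond. See \cite{ALS} for supersaturation within the middle levels in that setting. It would be interesting to know which other posets satisfy the conclusion of Theorem~\ref{thm:main}(a).

\begin{thebibliography}{99}
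\bibitem{ALS} J. Ai, M. Liu, Z. Song, Forbidden graded posets in middle levels: supersaturation, enumeration and randomness, arXiv:2610.28413.
\bibitem{BJ} E. Boehnlein, T. Jiang, Set families with a forbidden induced subposet, Combin. Probab. Comput. 21 (2012).
\bibitem{B} B. Bukh, Set families with a forbidden subposet, Electron. J. Combin. 16 (2009), R142.
\bibitem{DGS} S. Das, W. Gan, B. Sudakov, Sperner's theorem and a problem of Erd\H os, Katona and Kleitman, Combin. Probab. Comput. 24 (2015).
\bibitem{DKS} A. De Bonis, G.O.H. Katona, K.J. Swanepoel, Largest family without $A\cup B\subseteq C\cap D$, J. Combin. Theory Ser. A 111 (2005).
\bibitem{DGKS} A.P. Dove, J.R. Griggs, R.J. Kang, J.-S. Sereni, Supersaturation in the Boolean lattice, Integers 14A (2014).
\bibitem{EIL} D. Ellis, M.-R. Ivan, I. Leader, Tur\'an densities for daisies and hypercubes, arXiv:2401.16289.
\bibitem{GNPV} D. Gerbner, D. Nagy, B. Patk\'os, M. Vizer, Supersaturation, counting, and randomness in forbidden subposet problems, arXiv:2007.06854.
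\bibitem{JLSY} T. Jiang, S. Longbrake, S. Spiro, L. Yepremyan, Tree posets: supersaturation, enumeration, and randomness, arXiv:2406.11999.
\bibitem{Kl} D. Kleitman, A conjecture of Erd\H os--Katona on commensurable pairs among subsets of an $n$-set, in: Theory of Graphs (Tihany, 1966), Academic Press, 1968.
\bibitem{KR} S. Kopparty, B. Rossman, The homomorphism domination exponent, European J. Combin. 32 (2011).
\bibitem{L} D. Lubell, A short proof of Sperner's lemma, J. Combin. Theory 1 (1966).
\bibitem{P} B. Patk\'os, Supersaturation and stability for forbidden subposet problems, arXiv:1406.1887.
\bibitem{Ra} A. Razborov, On the minimal density of triangles in graphs, Combin. Probab. Comput. 17 (2008).
\bibitem{Re} C. Reiher, The clique density theorem, Ann. of Math. 184 (2016).
\bibitem{Sa} W. Samotij, Subsets of posets minimising the number of chains, Trans. Amer. Math. Soc. 371 (2019).
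\bibitem{Sz} B. Szegedy, An information theoretic approach to Sidorenko's conjecture, arXiv:1406.6738.
\bibitem{Ta} M. Talagrand, How much are increasing sets positively correlated?, Combinatorica 16 (1996).
\bibitem{To} C. Tompkins, An improved lower bound for diamond-free families, arXiv:2607.09497.
\bibitem{ZLZ} Y. Zhan, M. Lu, X. Zhao, The second-order term for the largest $r$-fork-free families, arXiv:2609.30336.
\end{thebibliography}

\end{document}
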